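\documentclass[leqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\def\s{\mathbb{S}}
\def\r{\mathbb{R}}
\def\c{\mathbb{C}}
\def\E{\mathbb{E}}
\def\L{\mathcal{L}}
\def\g{\mathfrak{g}}
\def\lt{\mathfrak{t}}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Stable self-similar solutions to Lagrangian MCF]{Symmetry and stability of self-similar solutions for Lagrangian mean curvature flow\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Among the Hamiltonian stationary self-shrinkers of Lee--Wang and Mironov in $\c^n$, we show that only the products of lines, circles and copies of one M\"obius band are Hamiltonian $F$-stable. The Clifford torus is the only stable homogeneous self-shrinker, and the only centrally symmetric special Lagrangian cones stable in the sense of Joyce are planes.
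\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian submanifold of $\c^n$ remains Lagrangian under mean curvature flow \cite{Sm}. By Huisken's monotonicity formula \cite{Hu}, the singularities of the flow are modelled on self-shrinkers, the solutions of $H=-\phi^\perp$. Castro and Lerma \cite{CL} determined all the self-similar solutions in $\c^2$ that are Hamiltonian stationary. Their proper shrinkers belong to a family that exists in every dimension. Lee and Wang \cite{LW1,LW2} obtain its members from one real quadric, and Mironov's construction \cite{Mi} allows any number of quadrics. We call these shrinkers \emph{toric}. Many more come from nonabelian group actions \cite{An,BG,MW}. Indeed, every minimal Lagrangian submanifold of $\c\mathbb{P}^{n-1}$ lifts to a Hamiltonian stationary shrinker, so an explicit list like that of \cite{CL} cannot be expected in higher dimensions.

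For the study of singularities, the essential question is which models survive a perturbation. Colding and Minicozzi \cite{CM} introduced $F$-stability for this purpose and classified the $F$-stable hypersurfaces. In the Lagrangian setting the natural perturbations are Hamiltonian; see \cite{ChM} for the relation with entropy. Li and Zhang \cite{LZ} and Yang \cite{Ya} expressed Hamiltonian $F$-stability as a spectral condition. Yang asked for a classification, and whether there are stable examples other than products of lines and circles. As noted in \cite{Ya}, the method of \cite{CM} does not apply, because stability gives no control of the mean curvature vector.

The recent progress concerns surfaces. Braxton, T.-K.~Lee and Zhu \cite{BLZ} proved that the embedded M\"obius band of Lee and Wang is $F$-stable. T.-K.~Lee and Y.-I.~Lee \cite{LL} showed that it is the only Lee--Wang surface that is $F$-stable under all variations. They also found which shrinkers of \cite{CL} are Hamiltonian stable for the area functional.

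This paper gives classification results in all dimensions. Theorem~\ref{toric} answers Yang's question for the whole toric family: the stable members are exactly the products of lines, circles and M\"obius bands. Thus no new stable toric model appears above dimension two. Theorem~\ref{sym} assumes neither the toric structure nor Hamiltonian stationarity. It says that a stable shrinker whose holomorphic moments of degrees two and three vanish splits into factors with at most one continuous symmetry each. In particular, the Clifford torus is the only stable homogeneous shrinker (Corollary~\ref{homog}). This contrasts with \cite{AO}, where several of the corresponding submanifolds of $\c\mathbb{P}^{n-1}$ are shown to be Hamiltonian stable for the volume. Finally, Theorem~\ref{cones} treats the static models. A special Lagrangian cone that is stable in the sense of Joyce \cite{Jo} is a plane or has a nonzero cubic moment.

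The proofs use holomorphic quadratic polynomials as test functions. Stability then forces the functions $|z_j|^2$ to be negatively correlated for the Gaussian measure (Proposition~\ref{cov}). Each symmetry gives a null vector of their covariance matrix, and a Perron--Frobenius argument leaves room for only one. The test functions fail to be admissible when a moment is nonzero, and in the toric family this exception produces exactly the M\"obius band. The spectral criterion is taken from \cite{LZ,Ya}. The use of moment maps to detect symmetries of self-similar solutions goes back at least to \cite{LN}.

We do not classify the stable shrinkers that have no continuous symmetry; for these we obtain only a curvature restriction (Proposition~\ref{curv}). Our results concern linear stability, which does not imply stability under the flow \cite{ELS}. We also leave open whether the Clifford torus is the only embedded Lagrangian shrinking torus in $\c^2$.

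\section{Hamiltonian stationary Lagrangian submanifolds in $\c^n$}

We write $(z,w)=\sum_j z_j\bar w_j$, $\langle\,,\rangle=\mathrm{Re}\,(\,,)$, and $J$ for multiplication by $i$. Let $\phi:L\to\c^n$ be a Lagrangian immersion of a connected $n$-manifold, with coordinate functions $z_1,\dots,z_n$. Let $\sigma$ be its second fundamental form and $H=\mathrm{trace}\,\sigma$. The Lagrangian angle $\beta$ satisfies $H=J\nabla\beta$, and $L$ is \emph{Hamiltonian stationary} when $\Delta\beta=0$.

We extend the metric complex bilinearly and denote it by a dot, so that $|\nabla u|^2=\nabla u\cdot\nabla\bar u$. An orthonormal tangent frame $e_1,\dots,e_n$ is a unitary basis of $\c^n$. Hence, for holomorphic functions $p$ and $q$,
\begin{equation}\label{hol}
\nabla p\cdot\nabla\bar q=\sum_j\partial_jp\;\overline{\partial_jq}.
\end{equation}
The tangent space is recorded by the symmetric unitary matrix
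\[
Q=\sum_l e_l\otimes e_l,\qquad Q_{jk}=\nabla z_j\cdot\nabla z_k,
\]
because the tangent part of a vector $v$ is
\begin{equation}\label{proj}
v^\top=\tfrac12\,(v+Q\bar v).
\end{equation}
Computing in the basis $e_l\otimes e_m$ gives
\begin{equation}\label{Q}
|Q|^2=n,\qquad \langle Q,\phi\otimes\phi\rangle=|\phi^\top|^2-|\phi^\perp|^2,\qquad |\nabla Q|^2=4|\sigma|^2 .
\end{equation}

\begin{lemma}\label{split}
Suppose that $\phi$ is proper and that, for some $0<d<n$, $Q_{jk}\equiv0$ whenever $j\le d<k$. Then $L$ is a finite covering of a product $L_1\times L_2$ of properly immersed Lagrangian submanifolds of $\c^d$ and $\c^{n-d}$.
\end{lemma}

\begin{proof}
By (\ref{proj}), the orthogonal projection onto $\c^d$ preserves every tangent space. Being constant, it induces a parallel splitting of $TL$. By de Rham's theorem the universal covering of $L$ is a product $\tilde L_1\times\tilde L_2$, on which $\phi=\phi_1\times\phi_2$.

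Let $\Gamma_k$ be the group of isometries of $\tilde L_k$ that preserve $\phi_k$. It acts freely and properly discontinuously because $\phi_k$ is locally injective. The deck group of $L$ lies in $\Gamma_1\times\Gamma_2$, so $L$ covers the product of the manifolds $L_k=\tilde L_k/\Gamma_k$. Since $\phi$ is proper, the covering is finite and both factors are proper.
\end{proof}

\section{Self-similar solutions and their stability}

By a \emph{shrinker} we mean a connected, properly immersed Lagrangian submanifold without boundary that satisfies $H=-\phi^\perp$. This is the case $a=-1/2$ of \cite{CL}. We denote by $\E$ the mean value with respect to the measure $e^{-|\phi|^2/2}d\mathrm{vol}$, and put
\[
\L u=\Delta u-\phi^\top\!\cdot\nabla u,\qquad\text{so that}\qquad \E[v\,\L u]=-\E[\nabla u\cdot\nabla v].
\]
Shrinkers have Euclidean volume growth \cite{ChZ}, which justifies the integrations by parts below. The shrinker equation and (\ref{hol}) give
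\begin{equation}\label{eig}
\begin{gathered}
\L z_j=-z_j,\qquad \L(z_j\bar z_k)=-2z_j\bar z_k+2\delta_{jk},\\
\L(z_jz_k)=-2z_jz_k+2Q_{jk}.
\end{gathered}
\end{equation}
For a holomorphic polynomial $p$ we have $\E[p\,\bar z_l]=\E[\nabla p\cdot\nabla\bar z_l]=\E[\partial_lp]$. Therefore
\begin{equation}\label{mom}
\E[z_j]=0,\qquad \E[z_j\bar z_k]=\delta_{jk},\qquad \E[z_jz_k\bar z_l]=0.
\end{equation}

The second variation of the Gaussian volume in the direction $J\nabla u$ is a positive multiple of $\E[(\L u)^2-2|\nabla u|^2]$. The \emph{affine} functions, spanned by $1$, $z_j$ and $\bar z_j$, correspond to translations and must be discarded.

\begin{definition}
A shrinker is \emph{stable} if
\begin{equation}\label{S}
\E|\nabla u|^2\ge2\,\E|u|^2
\end{equation}
for every $u$ in the weighted Sobolev space $W^{1,2}$ that is orthogonal to the affine functions.
\end{definition}

This condition is equivalent to Hamiltonian $F$-stability for closed shrinkers \cite{LZ}. The same holds for complete ones under a growth condition on $\sigma$, in particular when $\sigma$ is bounded \cite{Ya}. If a finite covering of $L_1\times L_2$ is stable, then so are $L_1$ and $L_2$, as one sees by pulling back test functions.

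Let $\g(L)$ be the space of Hermitian matrices $B$ such that $iB\phi$ is everywhere tangent to $L$. Then $i\g(L)$ is the Lie algebra of unitary symmetries of $L$. Since $L$ is Lagrangian, $iB\phi$ is tangent if and only if $B\phi$ is normal. So
\begin{equation}\label{gL}
B\in\g(L)\iff \langle B\phi,\phi\rangle\ \text{is constant}.
\end{equation}

\begin{definition}
A shrinker is \emph{balanced} if $\E[p]=0$ for every homogeneous holomorphic polynomial $p$ of degree two or three.
\end{definition}

\begin{remark}\label{bal}
{\rm Mean values are unchanged by the symmetries of $L$. So $L$ is balanced if it admits a group of unitary symmetries with no nonzero invariant polynomial of degree two or three. This is the case when $\g(L)$ contains a positive definite matrix. By (\ref{gL}), it is therefore the case when $L$ lies in a sphere centred at the origin.}
\end{remark}

Put $X_j=|z_j|^2$, and let $K$ be the covariance matrix
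\[
K_{jk}=\Cov(X_j,X_k)=\E[X_jX_k]-1.
\]
It is positive semidefinite. By (\ref{gL}), its kernel is the set of $b\in\r^n$ with $\mathrm{diag}(b)\in\g(L)$.

\begin{proposition}\label{cov}
Let $L$ be a stable shrinker and let $j\ne k$. Suppose that $\E[z_jz_k]=0$ and that $\E[z_jz_kz_l]=0$ for every $l$. Then $K_{jk}\le0$, and $K_{jk}=0$ implies $Q_{jk}\equiv0$.
\end{proposition}

\begin{proof}
The hypothesis and (\ref{mom}) say that $u=z_jz_k$ is orthogonal to the affine functions. By (\ref{hol}), $|\nabla u|^2=X_j+X_k$, which has mean $2$. Hence (\ref{S}) reads $2\ge2(K_{jk}+1)$.

If equality holds, $u$ minimizes the Rayleigh quotient on the orthogonal complement of the affine functions. Since these form an $\L$-invariant space, $\L u=-2u$. Now (\ref{eig}) gives $Q_{jk}\equiv0$.
\end{proof}

The following standard fact exploits this sign condition.

\begin{lemma}\label{PF}
Let $K$ be a real symmetric positive semidefinite matrix with $K_{jk}\le0$ for $j\ne k$. Suppose that $K$ is not block diagonal for any nontrivial partition of the indices. Then $\ker K$ is zero or is spanned by a vector with positive entries.
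\end{lemma}

\begin{proof}
Let $0\ne b\in\ker K$ and $b'_j=|b_j|$. Then $0\le\langle Kb',b'\rangle\le\langle Kb,b\rangle=0$, so $Kb'=0$. If $b'_j=0$, the $j$-th row shows that $K_{jk}=0$ whenever $b'_k\ne0$. This would make $K$ block diagonal. So a nonzero vector of $\ker K$ has no zero entry. It follows that $\ker K$ is a line, and $b'$ spans it.
\end{proof}

Using all the quadratic polynomials at once gives a restriction that needs no symmetry.

\begin{proposition}\label{curv}
A balanced stable shrinker with $\E|\sigma|^2<\infty$ satisfies
\[
\bigl(n-2\,\E|\phi^\top|^2\bigr)\bigl(2\,\E|\sigma|^2-n\bigr)\ge n^2
\qquad\text{and}\qquad \E|\sigma|^2\ge n.
\]
In particular, a stable shrinker lying in a sphere centred at the origin has nonpositive total scalar curvature.
\end{proposition}

\begin{proof}
The entries of $f=\phi\otimes\phi$ are orthogonal to the affine functions, and so are those of $Q=f+\frac12\L f$. On such tensors the form
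\[
\mathcal E(u,v)=\E\bigl[\tfrac12\langle\nabla u,\nabla v\rangle-\langle u,v\rangle\bigr]
\]
is positive semidefinite. By (\ref{eig}), $\mathcal E(f,v)=-\E\langle Q,v\rangle$. From (\ref{Q}) and $\E|\phi|^2=n$ we get
\[
\mathcal E(f,f)=n-2\,\E|\phi^\top|^2,\qquad \mathcal E(f,Q)=-n,\qquad \mathcal E(Q,Q)=2\,\E|\sigma|^2-n.
\]
The Cauchy--Schwarz inequality gives the first claim, and the second follows because $0\le\mathcal E(f,f)\le n$. In a centred sphere, $|H|^2=|\phi|^2=n$ and the weight is constant. There the scalar curvature is $n-|\sigma|^2$.
\end{proof}

\section{The examples}

Let $T$ be a closed connected group of diagonal unitary matrices, possibly trivial. We identify its Lie algebra with a subspace $\lt\subset\r^n$ and write $bx=(b_1x_1,\dots,b_nx_n)$. Consider
\[
R=\Bigl\{x\in\r^n:\ \sum_jb_j(x_j^2-1)=0\ \text{ for all } b\in\lt\Bigr\}.
\]
We assume that this intersection of quadrics is regular, that is, $bx\ne0$ for $0\ne b\in\lt$ and $x\in R$. Let $R_0$ be the component of $R$ containing $\mathbf 1=(1,\dots,1)$. Let $\Gamma$ be the finite group of those elements of $T\cap\{\pm1\}^n$ that preserve $R_0$. It acts freely on $T\times R_0$ by $(t,x)\mapsto(t\gamma,\gamma x)$.

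The next result is known (see \cite{Mi,LW2,Ym}). We include the short proof.

\begin{proposition}\label{ex}
The map
\[
\phi:L_T=(T\times R_0)/\Gamma\to\c^n,\qquad \phi(t,x)=tx,
\]
is a Hamiltonian stationary shrinker. The orbits of $T$ are orthogonal to the copies of $R_0$.
\end{proposition}

\begin{remark}
{\rm We call $L_T$ a \emph{toric shrinker}. For $n=1$ we get the line $\r$ and the unit circle $\s^1$. When $\dim T=1$ we get the shrinkers of \cite{LW2}. In the notation of \cite{CL}, the choices $\lt=\r(q,-p)$ and $\lt=\r(n,m)$ give $\Upsilon_{p,q}$ and $\Psi_{m,n}$. The choice $\lt=\r(2,-1)$ gives the embedded M\"obius band
\[
\mathbb M=\{(x_1e^{2i\tau},x_2e^{-i\tau}):\ 2x_1^2-x_2^2=1,\ x_1>0\}.
\]
If $\lt$ is a direct sum along a partition of the coordinates, then $L_T$ is the product of the corresponding toric shrinkers.}
\end{remark}

\begin{remark}\label{poly}
{\rm The map $X=(X_1,\dots,X_n)$ sends $L_T$ onto the convex polyhedron
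\[
\Pi=(\mathbf 1+\lt^\perp)\cap[0,\infty)^n,
\]
and $R_0$ contains the nonnegative square root of every point of $\Pi$. Since $\Pi$ spans $\mathbf 1+\lt^\perp$, we have $\ker K=\lt$.

Call an index $j$ \emph{active} if $X_j$ vanishes somewhere on $\Pi$. The reflection $x_j\mapsto-x_j$ then fixes a point of $R_0$ and so preserves $R_0$. It induces an isometry $\rho_j$ of $L_T$ that changes the sign of $z_j$ and fixes the other coordinates.

For each $b$, the function $|bx|^2=\sum b_j^2X_j$ attains its minimum at one of the finitely many vertices of $\Pi$. Hence $|bx|/|b|$ is bounded away from zero on $(\lt\setminus\{0\})\times R_0$, and so $\sigma$ is bounded.}
\end{remark}

\begin{proof}[Proof of Proposition \ref{ex}]
The normal space of $R\subset\r^n$ at $x$ is $\lt x$. So the tangent space of $L_T$ at $x$ is the Lagrangian orthogonal sum $T_xR\oplus i\lt x$. It follows that $\beta=\arg\det t+\mathrm{const}$. The field $\nabla\beta$ is $T$-invariant and tangent to the orbits, hence divergence free.

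The form $\langle J\phi,d\phi\rangle$ vanishes on $T_xR$. On $ibx$ it takes the value $\sum b_jx_j^2=\sum b_j=d\beta(ibx)$. Thus $\nabla\beta=(J\phi)^\top$, which is the equation $H=-\phi^\perp$. The immersion is proper because $T$ is compact.
\end{proof}

The stability of $\mathbb M$ also follows from \cite{BLZ}. For Hamiltonian variations there is a short direct argument.

\begin{proposition}\label{stable}
Every product of copies of $\r$, $\s^1$ and $\mathbb M$ is stable.
\end{proposition}

\begin{proof}
Stability says that the spectrum of $-\L$ below $2$ consists of the eigenvalue $0$ of the constants and the eigenvalue $1$ of the linear functions. Spectra add under products, so this property passes to products. It is classical for $\r$ and $\s^1$.

On $\mathbb M$ we use the coordinates $(x_2,\tau)$, with $(x_2,\tau)\sim(-x_2,\tau+\pi)$. Here $|\partial_\tau|^2=G$, where $G=4x_1^2+x_2^2=6X_1-1$. Let $\L_0$ be the restriction of $\L$ to functions of $x_2$. On the functions $U(x_2)e^{ik\tau}$, the operator $-\L$ becomes the Sturm--Liouville operator $-\L_0+k^2/G$ on $(0,\infty)$. The condition at $0$ is Neumann for $k$ even and Dirichlet for $k$ odd. The Gaussian weight makes the spectrum discrete. Let $\lambda_1(k)<\lambda_2(k)$ be the first two eigenvalues.

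For $k=0$, the eigenfunctions $1$ and $x_2^2-1$ have no zero and one zero, respectively. So $\lambda_1(0)=0$ and $\lambda_2(0)=2$. The min-max principle gives $\lambda_2(k)\ge2$ for every $k$.

For $|k|=1,2,3$, the functions $z_2$, $z_1$ and $z_1\bar z_2$ provide the positive eigenfunctions $x_2$, $x_1$ and $x_1x_2$. So $\lambda_1(k)$ equals $1$, $1$ and $2$, and in the first two cases the eigenfunctions are linear. By monotonicity, $\lambda_1(k)\ge2$ for odd $|k|\ge3$. For even $|k|\ge4$, (\ref{eig}) gives
\[
\Bigl(-\L_0+\frac{k^2}{G}\Bigr)X_1\ge2X_1-2+\frac{16X_1}{6X_1-1}>2X_1 .
\]
Since $X_1$ is positive and even in $x_2$, this forces $\lambda_1(k)\ge2$.
\end{proof}

\section{Classification}

\begin{theorem}\label{toric}
A toric shrinker in $\c^n$ is stable if and only if, up to a unitary transformation, it is a product of copies of $\r$, $\s^1$ and $\mathbb M$.
\end{theorem}

\begin{proof}
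One implication is Proposition \ref{stable}. For the other, let $L_T$ be stable. Factors of a stable product are stable. So we may assume that $\lt$ is not a direct sum along any nontrivial partition of the coordinates, and that $n\ge2$. Since $\ker K=\lt$, the matrix $K$ is then not block diagonal. Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $\r^n$.

We first determine when Proposition \ref{cov} applies. Suppose that a nonconstant monomial $z^m$ has nonzero mean. Invariance under $T$ gives $m\in\lt^\perp$. Invariance under the reflections $\rho_j$ shows that $m_j$ is even for every active $j$. Moreover, the point $\mathbf 1-m/\max_jm_j$ lies in $\Pi$. So every index at which $m$ is largest is active, and $\max_jm_j$ is even. Consequently, if $j\ne k$, then $\E[z_jz_k]=0$. Also $\E[z_jz_kz_l]=0$ for all $l$, unless $\{j,k\}=\{r,s\}$ with
\begin{equation}\label{res}
\varepsilon_r+2\varepsilon_s\in\lt^\perp\quad\text{and}\quad r\ \text{not active}.
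\end{equation}
We call such a pair \emph{resonant}. By Proposition \ref{cov}, $K_{jk}\le0$ for every pair that is not resonant.

\smallskip
\emph{Case (a): there is a resonant pair.} Fix $r,s$ as in (\ref{res}) and put
\[
m=\varepsilon_r+2\varepsilon_s,\qquad Y=X_r-\tfrac12X_s.
\]
We shall prove that $Y$ is constant.

The pair $\{r,s\}$ is the only resonant pair containing $r$. Indeed, the index with coefficient $2$ in (\ref{res}) is active, so a second pair would give $m'=\varepsilon_r+2\varepsilon_l\in\lt^\perp$ with $l\ne s$. Then $\mathbf 1-(m+m')/2$ would be a point of $\Pi$ with $X_r=0$, but $r$ is not active. Therefore $K_{rl}\le0$ for all $l\notin\{r,s\}$.

Next, $Y$ is positive on the polyhedron
\[
\Pi'=\{X\in\mathbf 1+\lt^\perp:\ X_l\ge0\ \text{ for }l\notin\{r,s\}\}.
\]
Otherwise, since $Y(\mathbf 1)=1/2$, there is $X\in\Pi'$ with $Y(X)=0$. Then $X-\frac12X_s\,m$ is a point of $\Pi$ whose $r$-th coordinate vanishes, which is again impossible. By the affine form of Farkas' lemma, on $\mathbf 1+\lt^\perp$ we can write
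\[
Y=c_0+\sum_{l\notin\{r,s\}}c_lX_l\qquad\text{with all coefficients nonnegative}.
\]
Since $\L X_r=-2(X_r-1)$, we obtain
\begin{equation}\label{neg}
\tfrac12\,\E[\nabla X_r\cdot\nabla Y]=\Cov(X_r,Y)=\sum_{l\notin\{r,s\}}c_lK_{rl}\le0 .
\end{equation}

We now compute the integrand at a point $x\in R_0$, where $x_r\ne0$. As $Y$ is $T$-invariant, $\xi=\nabla Y$ belongs to $T_xR\subset\r^n$. The vector $W=x_s\varepsilon_r+2x_r\varepsilon_s$ satisfies $dX(W)=2x_rx_s\,m$. So $W$ is tangent to $R$ and $dY(W)=0$. The latter means that $x_s\xi_r+2x_r\xi_s=0$. Hence
\[
|\xi|^2=dY(\xi)=2x_r\xi_r-x_s\xi_s=2x_r\xi_r\Bigl(1+\frac{X_s}{4X_r}\Bigr).
\]
But $2x_r\xi_r=dX_r(\xi)$. Thus, on all of $L_T$,
\[
\nabla X_r\cdot\nabla Y=\frac{4X_r}{4X_r+X_s}\,|\nabla Y|^2.
\]
Together with (\ref{neg}), this shows that $Y$ is constant.

It follows that $2\varepsilon_r-\varepsilon_s\in\lt$. Every $b\in\lt$ is orthogonal to $m$, so $(b_r,b_s)$ is a multiple of $(2,-1)$. Hence $\lt$ is a direct sum along $\{r,s\}$ and its complement. By our assumption the complement is empty, and $L_T=\mathbb M$.

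\smallskip
\emph{Case (b): there is no resonant pair.} Lemma \ref{PF} applies to $K$. Since $n\ge2$, our assumption excludes $\lt=0$. So $\lt=\r w$, where the $w_j$ are positive integers with no common factor. Then $R=R_0$ is an ellipsoid and every index is active. We have $z_j=x_je^{iw_j\tau}$, and $\Gamma$ is generated by
\[
\tau\mapsto\tau+\pi,\qquad x_j\mapsto(-1)^{w_j}x_j.
\]
For a function $U$ on the ellipsoid,
\begin{equation}\label{charge}
|\nabla(Ue^{ik\tau})|^2=|\nabla U|^2+\frac{k^2U^2}{|wx|^2}.
\end{equation}
A function on $L_T$ that does not depend on $\tau$ is orthogonal to every $z_l$ and $\bar z_l$. If it is odd under some $\rho_j$, it is also orthogonal to the constants.

If some $w_j$ is even, then $u=x_j$ is well defined on $L_T$. By (\ref{charge}), its Rayleigh quotient is smaller than that of $z_j$, which is $1$. This contradicts (\ref{S}).

If all the weights are odd and $w_j\ne w_k$, then $u=x_jx_k$ is well defined. Its Rayleigh quotient is strictly smaller than that of $z_j\bar z_k$, which is $2$. This contradicts (\ref{S}) as well.

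Hence $w=\mathbf 1$ and $|x|^2=n$. The function $e^{2i\tau}$ is orthogonal to the affine functions and has Rayleigh quotient $4/n$. So (\ref{S}) forces $n=2$. In the unitary coordinates $(z_1\pm iz_2)/\sqrt2$, the surface is $\s^1\times\s^1$.
\end{proof}

For balanced shrinkers no resonance occurs, and the toric structure is not needed.

\begin{theorem}\label{sym}
Let $L$ be a balanced stable shrinker in $\c^n$. Then, up to a unitary transformation, $L$ is a finite covering of a product $L_1\times\dots\times L_N$ of stable shrinkers, with $\g(L)=\g(L_1)\oplus\dots\oplus\g(L_N)$. Each factor satisfies one of the following:
\begin{itemize}
\item[(a)] $\g(L_k)=0$;
\item[(b)] $L_k$ is compact and $\g(L_k)$ is spanned by one positive definite matrix.
\end{itemize}
In particular, the Lie algebra of unitary symmetries of $L$ is abelian.
\end{theorem}

\begin{proof}
Suppose first that $Q$ is not block diagonal in any fixed unitary coordinates. Let $0\ne B\in\g(L)$, and choose coordinates in which $B=\mathrm{diag}(b)$. Then $b\in\ker K$. By Proposition \ref{cov}, the off-diagonal entries of $K$ are nonpositive. Moreover $K$ is not block diagonal, since otherwise $Q$ would be. Lemma \ref{PF} shows that $B$ is definite.

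So $\g(L)$ contains no nonzero traceless matrix, and it has dimension at most one. If it is not zero, (\ref{gL}) and properness imply that $L$ is compact.

If $Q$ is block diagonal in some coordinates, Lemma \ref{split} shows that $L$ finitely covers a product $L'\times L''$. Both factors are balanced stable shrinkers. By induction on $n$, it only remains to check that $\g(L)=\g(L')\oplus\g(L'')$. Write $B\in\g(L)$ in blocks, so that
\[
\langle B\phi,\phi\rangle=\langle B'\phi',\phi'\rangle+\langle B''\phi'',\phi''\rangle+2\langle C\phi'',\phi'\rangle .
\]
The left side is constant. Averaging over one factor at a time and using (\ref{mom}), we see that the first two terms are constant. The last term is then constant with mean zero, so it vanishes. By (\ref{mom}) and the vanishing of the quadratic moments, its mean square is $2|C|^2$. Hence $C=0$.
\end{proof}

For instance, let $G\subset U(n)$ be a compact connected nonabelian group with no invariant polynomial of degree two or three. Then every $G$-invariant shrinker is unstable. This applies to the examples of \cite{MW} associated with such groups.

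\begin{corollary}\label{homog}
Let $L$ be an embedded shrinker in $\c^n$. Suppose that $L$ is an orbit of a subgroup of $U(n)$. More generally, suppose that $L$ lies in a sphere centred at the origin and is invariant under a subgroup of $U(n)$ with an orbit of dimension at least $n-1$ in $L$. Then $L$ is stable if and only if it is unitarily congruent to the Clifford torus $\s^1\times\dots\times\s^1$.
\end{corollary}

\begin{proof}
The Clifford torus is stable by Proposition \ref{stable}. Conversely, $L$ is balanced by Remark \ref{bal}, so Theorem \ref{sym} applies. Split $L$ as far as possible, as in the proof of that theorem. Since $|\phi|$ is constant, every factor lies in a centred sphere, and $\g(L_k)$ is spanned by the identity. Thus $N=\dim\g(L)\ge n-1$, and all the factors have dimension one or two.

A factor of dimension two would be a minimal surface in a three-sphere, invariant under the Hopf action. It would cover the Hopf preimage of a great circle, which is $\s^1\times\s^1$ and has a two-dimensional symmetry algebra. This is excluded. So $L$ covers the Clifford torus, and it coincides with it because it is embedded.
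\end{proof}

We end with the static solutions. Let $\Lambda\subset\s^{2n-1}$, $n\ge2$, be a closed connected submanifold whose cone is special Lagrangian. Now $\E$ denotes the unweighted mean on $\Lambda$. Stability of the cone in the sense of Joyce \cite{Jo} requires, among other things, that the only eigenfunctions of $\Lambda$ with eigenvalue in $(0,2n)$ be linear. That is,
\begin{equation}\label{J}
\E|\nabla u|^2\ge2n\,\E|u|^2\qquad\text{for $u$ orthogonal to the affine functions.}
\end{equation}
Haskins \cite{Ha} showed that the Harvey--Lawson cone is the only stable cone over a torus in $\c^3$, and Ohnita \cite{Oh} found four stable cones in higher dimensions. Each of these five cones is associated with a cubic polynomial. The next result shows that some cubic must always be present.

\begin{theorem}\label{cones}
Suppose that $\Lambda$ satisfies (\ref{J}) and that its cone is not a plane. Then $\E[p]\ne0$ for some homogeneous holomorphic cubic $p$. Consequently, $\zeta\Lambda=\Lambda$ with $\zeta\in\c$ implies $\zeta^3=1$. In particular, a centrally symmetric stable special Lagrangian cone with smooth connected link is a plane.
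\end{theorem}

\begin{proof}
Assume that all cubic moments vanish. Let $Q$ be the matrix of Section 2 for the cone, and let $f=\phi\otimes\phi$. The coordinates are harmonic on the cone, so on $\Lambda$
\[
\Delta z_j=-(n-1)z_j,\qquad \Delta f+2nf=2Q.
\]
Let $q$ be a homogeneous holomorphic quadratic. Removing the radial derivatives from (\ref{hol}) gives $\nabla q\cdot\nabla\bar z_l=\partial_lq-2q\bar z_l$. Taking means, $(n+1)\E[q\bar z_l]=\E[\partial_lq]=0$. So the entries of $f-\E f$ are orthogonal to the affine functions.

By (\ref{Q}) we have $\langle Q,f\rangle=1$, and the equation for $f$ gives $\E Q=n\,\E f$. Hence (\ref{J}) yields
\[
0\le\E|\nabla f|^2-2n\,\E|f-\E f|^2=-2+\frac2n\,|\E Q|^2 .
\]
Therefore $|\E Q|^2\ge n=\E|Q|^2$, and $Q$ is constant. By (\ref{proj}) the tangent space of the cone is constant, so the cone is a plane. This proves the first claim. If $\zeta\Lambda=\Lambda$, then $\E[p]=\zeta^3\,\E[p]$ for every cubic $p$, and the remaining claims follow.
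\end{proof}

\end{document}
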